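\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\sh}{\operatorname{ss}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Illumination of $1$-unconditional polytopes]
{The illumination conjecture for $1$-unconditional polytopes with
vertices in $\{-1,0,1\}^n$}
\author{Claude}
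\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hadwiger--Boltyanski illumination conjecture, in every
dimension, for $1$-unconditional polytopes with vertices in
$\{-1,0,1\}^n$. Such a polytope can be illuminated by $2^n$ directions,
and by fewer unless it is a parallelotope. The bound $2^n$ persists
when two of the coordinates of the vertices are unrestricted.

We also prove the conjecture, with its equality case, for the unit
balls determined by arbitrary polymatroids.

In $\C^n$ we show that a body which is the convex hull of coordinate
unit polydiscs can be illuminated by $2^{n+1}-1$ directions, and by
fewer unless it is the polydisc. This confirms the conjecture of Rotem,
Schejter and Slomka for these bodies.
\end{abstract}
\maketitle

\section{Introduction}

A vector $v$ \emph{illuminates} a boundary point $x$ of a convex body
$K\subset\R^n$ if $x+tv\in\inter K$ for some $t>0$. The least number of
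vectors which together illuminate all of $\partial K$ is denoted by
$I(K)$. It is also the least number of smaller positive homothets of
$K$ that cover $K$. The conjecture of Hadwiger \cite{H} and Boltyanski
\cite{Bo} states that
$$
I(K)\le 2^n,\quad\text{with equality only if $K$ is a parallelotope.}
$$
It is true for $n=2$ \cite{Le} and for bodies close to the cube
\cite{LT}. For centrally symmetric bodies the classical estimate is of
order $2^nn\log n$ (see \cite{RZ}). We refer to \cite{BK} for a survey
and to \cite{HSTV,CHMT} for estimates valid for all bodies.

The cube has two kinds of symmetries: changes of signs and permutations
of coordinates. A body invariant under the former is called
\emph{$1$-unconditional}, and a body invariant under both is called
\emph{$1$-symmetric}. The following result is due to Tikhomirov in
large dimensions and to Sun and Vritsiou in all dimensions.

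\begin{theorem}[\cite{T,SV1}]
The illumination conjecture holds for $1$-symmetric convex bodies.
\end{theorem}

Without the permutations much less is known. Sun and Vritsiou
established, in particular, the following cases.

\begin{theorem}[\cite{SV2}]\label{sv}
Let $K\subset\R^n$ be a $1$-unconditional convex body whose
circumscribed box is $[-1,1]^n$. The illumination conjecture holds for
$K$ if
\begin{itemize}
\item[(a)] $n\le4$, or
\item[(b)] the projection of $K$ onto some coordinate hyperplane is
$[-1,1]^{n-1}$, or
\item[(c)] no extreme point of $K$ has a zero coordinate.
\end{itemize}
\end{theorem}

Zero coordinates are the source of the difficulty. A boundary point
without them is illuminated by every vector in the opposite open
orthant. At a point with zero coordinates the direction may have to be
small off the support. Using one direction for each signed support
gives only $3^n-1$.

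In this paper we settle the conjecture for the $1$-unconditional
polytopes whose vertices consist of nothing but a signed support, that
is, belong to $\{-1,0,1\}^n$ (Theorem~\ref{signs}). These are the
polytopes
\begin{equation}\label{kdelta}
K_\Delta=\conv\{x\in\{-1,0,1\}^n:\supp x\in\Delta\},
\end{equation}
where $\Delta$ is an arbitrary simplicial complex with vertex set
$\{1,\dots,n\}$. They include the Hanner polytopes and the
unconditional versions of all stable set, matching and matroid
independence polytopes. They need not have any permutation symmetry,
their supports may have any size, and they may have as many as
$c\,3^n/\sqrt n$ vertices. To our knowledge the conjecture was open for
this class.

The upper bound follows from a criterion which makes sense for every
$1$-unconditional polytope (Theorem~\ref{main}). As in
\cite{T,SV1,SV2}, we use the signs of norming functionals, and as in
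\cite{SV1,SV2}, our directions have coordinates of different orders of
magnitude. The new ingredient is the way the directions are chosen and
counted. We partition the $2^n$ subsets of $\{1,\dots,n\}$ into classes
and index the directions by the sets that are strongly shattered by
each class. The reverse Sauer inequality of Bollob\'as, Leader and
Radcliffe then gives the bound $2^n$ with no loss. The argument allows
two coordinates of the vertices to be arbitrary
(Corollary~\ref{two}).

In Section~\ref{secpoly} we apply the criterion to the bodies
$\{x:\sum_{i\in A}|x_i|\le f(A)\text{ for all }A\}$ with $f$
nondecreasing and submodular. Their vertices may have many different
nonzero values in each coordinate. We again obtain the full conjecture
(Theorem~\ref{poly}).

Rotem, Schejter and Slomka \cite{RSS} proved that the polydisc in
$\C^n$ has illumination number $2^{n+1}-1$. They conjectured that this
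is the maximum over the unit balls of complex norms, and that it is
attained only by linear images of the polydisc. Complex $1$-symmetric
bodies are studied in \cite{Sym}. In Section~\ref{seccomplex} we prove
this conjecture for the complex counterparts of \eqref{kdelta}
(Theorem~\ref{complex}).

We do not settle the case of general $1$-unconditional bodies. The
Remarks after Corollary~\ref{two} show where our argument stops.

\section{Preliminaries}

We write $[j]=\{1,\dots,j\}$ and $[0]=\varnothing$. The standard basis
is $e_1,\dots,e_n$. For $A\subset[n]$ and a vector $x$ we put
$$
\one_A=\sum_{i\in A}e_i,\qquad x_A=\sum_{i\in A}x_ie_i,\qquad
|x|(A)=\sum_{i\in A}|x_i|.
$$
The modulus $|x|$ and inequalities between vectors are understood
coordinatewise. Convex bodies, and polytopes denoted by $K$, have
nonempty interior. If $K$ is $1$-unconditional, $x\in K$ and
$|y|\le|x|$, then $y\in K$.

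Let $0\in\inter K$. A \emph{norming functional} for $x\in\partial K$ is
a vector $z$ such that
$\langle z,x\rangle=1=\max_{y\in K}\langle z,y\rangle$. If $K$ is a
polytope, the norming functionals for $x$ form a face of the polar
polytope. The following facts are standard.

\begin{proposition}\label{basic}
Let $K$ be a convex body with $0\in\inter K$.
\begin{itemize}
\item[(i)] Vectors which illuminate all extreme points of $K$
illuminate $\partial K$.
\item[(ii)] A vector $v$ illuminates $x\in\partial K$ if and only if
$\langle z,v\rangle<0$ for every norming functional $z$ for $x$.
\item[(iii)] If $K\subset\R^n$ is $1$-unconditional and $z$ is norming
for $x$, then $z_ix_i\ge0$ for all $i$.
\end{itemize}
\end{proposition}

A family $\cF\subset2^{[n]}$ \emph{strongly shatters} a set
$R\subset[n]$ if there is $W\subset[n]\setminus R$ such that
$W\cup R'\in\cF$ for all $R'\subset R$. Let $\sh(\cF)$ be the
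collection of all such $R$. The next theorem is the reverse Sauer
inequality. Its proof is short, so we include it.

\begin{theorem}[\cite{BLR}, see also \cite{BR}]\label{sauer}
For every $\cF\subset2^{[n]}$ we have $\card\sh(\cF)\le\card\cF$.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. For $n\ge1$ let $\cF_0$ and $\cF_1$ consist
of those $W\subset[n-1]$ for which $W\in\cF$ and $W\cup\{n\}\in\cF$,
respectively. Let $R\in\sh(\cF)$. If $n\notin R$ then
$R\in\sh(\cF_0\cup\cF_1)$, and if $n\in R$ then
$R\setminus\{n\}\in\sh(\cF_0\cap\cF_1)$. By induction,
$$
\card\sh(\cF)\le\card(\cF_0\cup\cF_1)+\card(\cF_0\cap\cF_1)=\card\cF.
$$
\end{proof}

Two points of a convex body are \emph{antipodal} if some nonzero linear
functional attains its maximum over the body at one of them and its
minimum at the other.

\begin{theorem}[Danzer and Gr\"unbaum \cite{DG}]\label{dg}
If the vertices of a polytope $K\subset\R^n$ are pairwise antipodal,
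then there are at most $2^n$ of them, with equality only if $K$ is a
parallelotope.
\end{theorem}

By a \emph{polymatroid function} we mean a nondecreasing
$f:2^{[n]}\to[0,\infty)$ such that $f(\varnothing)=0$, $f(\{i\})>0$ for
all $i$, and
$$
f(A\cup A')+f(A\cap A')\le f(A)+f(A')\qquad(A,A'\subset[n]).
$$
The increments $f(j\mid A)=f(A\cup\{j\})-f(A)$ are then nonnegative and
nonincreasing in $A$. We put
$$
K_f=\{x\in\R^n:|x|(A)\le f(A)\text{ for all }A\subset[n]\}.
$$

\begin{theorem}[Edmonds \cite{E}]\label{edmonds}
Let $x$ be a vertex of $K_f\cap\R^n_+$. After a permutation of the
coordinates there is $k\le n$ such that $x_j=f([j])-f([j-1])$ for
$j\le k$ and $x_j=0$ for $j>k$.
\end{theorem}

\section{General form of the illuminating sets}

Throughout this section $K\subset\R^n$ is a $1$-unconditional polytope.
For $y\in K$ with $y_j=0$ let
$$
m_j(y)=\max\{t\ge0:y+te_j\in K\}.
$$
The function $m_j$ is concave, and
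\begin{equation}\label{mono}
|y|\le|y'|\quad\Longrightarrow\quad m_j(y)\ge m_j(y').
\end{equation}

To each $x\in K$ we attach two sets $R,B\subset[n]$, by examining
$j=1,\dots,n$ in turn. When $R\cap[j-1]$ is known, set
$$
\mu_j=m_j\bigl(x_{[j-1]\setminus R}\bigr).
$$
By unconditionality $|x_j|\le\mu_j$. We declare that
$$
j\in R\iff x_j=-\mu_j<0,\qquad\qquad j\in B\iff\mu_j=0.
$$
The pair $(R,B)$ is the \emph{code} of $x$. Note that $x$ is negative
on $R$ and vanishes on $B$.

For disjoint $R,B\subset[n]$ and $\delta>0$ define
$$
v_\delta(R,B)=\one_R-\sum_{j\notin R\cup B}\delta^{\,n+1-j}e_j.
$$
For an arbitrary map $\beta:2^{[n]}\to2^{[n]}$ put
$$
\cP(\beta)=\bigl\{(R,B):R\in\sh(\beta^{-1}(B))\bigr\}.
$$
Thus $(R,B)\in\cP(\beta)$ means that for some
$W\subset[n]\setminus R$,
\begin{equation}\label{cube}
\beta(W\cup R')=B\qquad\text{for all }R'\subset R.
\end{equation}

\begin{theorem}\label{main}
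If $\delta>0$ is small enough, then every vertex of $K$ is illuminated
by $v_\delta(R,B)$, where $(R,B)$ is its code.

If, moreover, the set $\mathcal C$ of codes of vertices is contained in
$\cP(\beta)$ for some map $\beta:2^{[n]}\to2^{[n]}$, then
$$
I(K)\le\card\mathcal C\le\card\cP(\beta)\le2^n.
$$
\end{theorem}

The proof rests on the following property of norming functionals.

\begin{lemma}\label{top}
Let $x\in\partial K$ have code $(R,B)$ and let $z$ be norming for $x$.
Then either
\begin{itemize}
\item[(a)] $\langle z,\one_R\rangle<0$,
\end{itemize}
or
\begin{itemize}
\item[(b)] $z$ vanishes on $R$, and the largest element $j$ of
$\supp z\setminus B$ satisfies $x_j>0$ and $z_j>0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x$ be a vertex with code $(R,B)$ and let $z$ be norming for $x$.
Then $\langle z,v_\delta(R,B)\rangle$ is a polynomial in $\delta$. By
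Lemma~\ref{top} its nonzero coefficient of lowest degree is negative,
so the polynomial is negative for small $\delta>0$. There are finitely
many vertices, and for each of them it suffices to consider the
finitely many extreme norming functionals. Hence one $\delta$ works for
all of them, and the first assertion follows from
Proposition~\ref{basic}(ii).

By Proposition~\ref{basic}(i) we get $I(K)\le\card\mathcal C$. The
families $\beta^{-1}(B)$ partition $2^{[n]}$, so Theorem~\ref{sauer}
gives
$$
\card\cP(\beta)=\sum_B\card\sh(\beta^{-1}(B))
\le\sum_B\card\beta^{-1}(B)=2^n.
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{top}]
By Proposition~\ref{basic}(iii), $z_i\le0$ for $i\in R$. So if (a)
fails, $z$ vanishes on $R$. The set $\supp z\setminus B$ is nonempty
because $x_B=0$ and $\langle z,x\rangle=1$. Let $j$ be its largest
element and let $y=x_{[j-1]\setminus R}$. We have $z_ix_i=0$ for $i>j$
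and for $i\in R$. Since $y\pm\mu_je_j\in K$, it follows that
$$
\langle z,y\rangle+|z_j|\mu_j\le1=\langle z,x\rangle
=\langle z,y\rangle+z_jx_j.
$$
Here $z_j\ne0$, $\mu_j>0$ and $|x_j|\le\mu_j$. Thus $|x_j|=\mu_j$, and
$x_j$ has the sign of $z_j$. As $j\notin R$, both are positive.
\end{proof}

\begin{corollary}\label{two}
Suppose that every vertex $x$ of a $1$-unconditional polytope
$K\subset\R^n$ satisfies $x_i\in\{-1,0,1\}$ for all $i\le n-2$. Then
the hypothesis of Theorem~\ref{main} holds, and hence $I(K)\le2^n$.
\end{corollary}

\begin{proof}
For $V\subset[n]$ define points of $K$ by $g^0=0$ and
$$
g^j=\begin{cases}
g^{j-1}+m_j(g^{j-1})e_j&\text{if }j\in V,\\
g^{j-1}&\text{if }j\notin V,
\end{cases}
$$
and put
\begin{equation}\label{greedy}
\beta(V)=\{j\in V:m_j(g^{j-1})=0\}.
\end{equation}

Let $x$ be a vertex with code $(R,B)$. The remaining indices split into
$$
Y=\{j:x_j=\mu_j>0\}\quad\text{and}\quad F=\{j:|x_j|<\mu_j\}.
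$$
For $j\le n-2$ we have $\mu_j\le1$. Consequently
\begin{equation}\label{noslack}
x_j=0\quad\text{whenever }j\in F\text{ and }j\le n-2.
\end{equation}
We will verify \eqref{cube} with $W=Y\cup B$. Fix $R'\subset R$ and
form the points $g^j$ for $V=Y\cup B\cup R'$.

We show by induction that
\begin{equation}\label{path}
g^j=|x|_{(Y\cup R')\cap[j]}\qquad(0\le j\le n-1).
\end{equation}
Suppose that $1\le j\le n-1$ and that \eqref{path} holds for $j-1$. By
\eqref{noslack},
$$
|x|_{[j-1]\setminus R}\le g^{j-1}\le|x|_{[j-1]},
$$
and \eqref{mono} gives
\begin{equation}\label{squeeze}
|x_j|\le m_j(g^{j-1})\le\mu_j.
\end{equation}
If $j\in V$ then $|x_j|=\mu_j$, so $m_j(g^{j-1})=|x_j|$. This number is
zero exactly when $j\in B$. This proves \eqref{path}, and also that
$\beta(V)\cap[n-1]=B\cap[n-1]$.

It remains to consider $j=n$. The first inequality in \eqref{squeeze}
is still valid. Hence $n\notin\beta(V)$ if $n\in Y\cup R'$. Now let
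$n\in B$; we need $m_n(g^{n-1})=0$. If $n-1\notin F$, the second
inequality in \eqref{squeeze} is valid as well, and we are done. If
$n-1\in F$, let $y=x_{[n-2]\setminus R}$. The function
$$
t\longmapsto m_n(y+te_{n-1}),\qquad|t|\le\mu_{n-1},
$$
is concave and nonnegative. It vanishes at the interior point
$t=x_{n-1}$, so it vanishes identically. Thus $m_n(y)=0$. Since
$|y|\le g^{n-1}$, we conclude from \eqref{mono} that $m_n(g^{n-1})=0$.
Therefore $\beta(V)=B$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item A single direction may have to serve exponentially many
vertices. The polytope $\{x:\|x\|_\infty\le1,\ \|x\|_1\le k\}$, with
$k=\lfloor2n/3\rfloor$, has $2^k\binom nk$ vertices, which is of order
$3^n/\sqrt n$.
\item The hypothesis of Theorem~\ref{main} is not automatic. For
$A\subset\{3,\dots,n\}$ choose distinct points
$p_A=(\cos t_A)e_1+(\sin t_A)e_2$ with $0<t_A<\pi/2$. Let $K$ be the
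convex hull of all sign changes of the points $p_A+\one_A$. The points
of $K$ lying over $p_A$ form the face $p_A+[-1,1]^A$. Hence for
$R\subset A$ the vertex $p_A+\one_{A\setminus R}-\one_R$ has code
$(R,\{3,\dots,n\}\setminus A)$. This gives $3^{n-2}$ codes for the
given order of the coordinates, and $3^{n-2}>2^n$ when $n\ge6$.
\end{enumerate}
\end{remarks}

\section{The case of equality}

We now complete the proof of the conjecture for the polytopes
\eqref{kdelta}. The cube is not the only parallelotope among them:
every product of segments and squares $\{|x_i|+|x_j|\le1\}$ is one.

\begin{theorem}\label{signs}
Let $K\subset\R^n$ be a $1$-unconditional polytope with vertices in
$\{-1,0,1\}^n$. Then $I(K)\le2^n$, with equality if and only if $K$ is
a parallelotope.
\end{theorem}

\begin{proof}
The inequality is contained in Corollary~\ref{two}, and parallelotopes
require $2^n$ directions. Assume that $I(K)=2^n$.

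Let $\Delta=\{A:\one_A\in K\}$. The vertices of $K$ are the vectors $x$
with $|x|=\one_S$, where $S$ is a maximal member of $\Delta$. The
vertex $-\one_S$ has code $(S,\varnothing)$. No other vertex has this
code, since such a vertex would be negative on all of $S$.

Suppose that for two distinct maximal sets $S,S'$ a single vector
illuminates both $-\one_S$ and $-\one_{S'}$. In the illuminating set of
Theorem~\ref{main} this vector can replace the two directions indexed
by $(S,\varnothing)$ and $(S',\varnothing)$. Then $I(K)\le2^n-1$,
contrary to our assumption. Thus the open convex cones generated by
$\inter K+\one_S$ and $\inter K+\one_{S'}$ are disjoint. A functional
separating them shows that $-\one_S$ and $-\one_{S'}$ are antipodal.

Now let $x\ne x'$ be any two vertices. If $x_ix_i'=-1$ for some $i$,
the $i$-th coordinate functional shows that they are antipodal.
Otherwise a single change of signs maps them to $-\one_S$ and
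$-\one_{S'}$ with $S\ne S'$, so they are again antipodal. By
Proposition~\ref{basic}(i), $K$ has at least $I(K)=2^n$ vertices.
Theorem~\ref{dg} shows that $K$ is a parallelotope.
\end{proof}

\section{Illumination of polymatroid balls}\label{secpoly}

In Corollary~\ref{two} the coordinates with $0<|x_j|<\mu_j$ were
confined to the last two places. For the bodies $K_f$ they may occur
anywhere, and we control them by submodularity.

\begin{theorem}\label{poly}
Let $f$ be a polymatroid function on $2^{[n]}$. Then $I(K_f)\le2^n$,
with equality if and only if $K_f$ is a parallelotope.
\end{theorem}

We apply Theorem~\ref{main} with
$$
\beta(V)=\{j\in V:f(j\mid V\cap[j-1])=0\}.
$$
Two properties of this map are needed.

\begin{lemma}\label{remove}
If $D\subset\beta(V)$, then $f((V\setminus D)\cap[j])=f(V\cap[j])$ for
all $j$. In particular $\beta(V\setminus D)=\beta(V)\setminus D$.
\end{lemma}

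\begin{lemma}\label{tight}
Let $x\in K_f$ have code $(R,B)$. Then there is
$T\subset[n]\setminus R$ such that
$$
B\subset\beta(T)=\beta(T\cup R')\qquad\text{for all }R'\subset R.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{poly}]
Given a vertex with code $(R,B)$, take $T$ from Lemma~\ref{tight} and
put $D=\beta(T)\setminus B$. By Lemma~\ref{remove}, applied to
$V=T\cup R'$, the set $W=T\setminus D$ satisfies \eqref{cube}. Hence
$I(K_f)\le2^n$.

Suppose that $I(K_f)=2^n$. By Theorem~\ref{main}, every pair in
$\cP(\beta)$ is then the code of a vertex, and this is so for every
ordering of the coordinates. Let $x$ be a vertex of $K_f$. Then $|x|$
is a vertex of $K_f\cap\R^n_+$, so it has the form described in
Theorem~\ref{edmonds}. By Lemma~\ref{remove} we may omit the indices
with zero increments. Thus we can order the coordinates so that
$$
\supp x=[k],\qquad|x_j|=f([j])-f([j-1])>0\quad(j\le k).
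$$
By submodularity $\beta(V)=\varnothing$ for all $V\subset[k]$. So
$([k],\varnothing)$ belongs to $\cP(\beta)$ and is the code of some
vertex $x'$. By the definition of the code,
$|x'_j|=m_j(0)=f(\{j\})$ for $j\le k$. Therefore
$$
\sum_{j\le k}f(\{j\})\le f([k])=\sum_{j\le k}|x_j|,
$$
which forces $|x_j|=f(\{j\})$ for every $j\in\supp x$.

Since $x$ was arbitrary, dividing the $j$-th coordinate by $f(\{j\})$
turns $K_f$ into a polytope with vertices in $\{-1,0,1\}^n$. By
Theorem~\ref{signs} it is a parallelotope.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{remove}]
We use induction on $j$. If $j\notin V$ or $j\in D$, neither side
changes when we pass from $j-1$ to $j$. If $j\in V\setminus D$, the
left side increases at least as much as the right side, by
submodularity. By monotonicity it cannot exceed the right side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tight}]
Call a set $A$ \emph{tight} if $|x|(A)=f(A)$. If $A$ and $A'$ are
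tight, then
$$
f(A\cup A')+f(A\cap A')\le f(A)+f(A')=|x|(A\cup A')+|x|(A\cap A'),
$$
so $A\cup A'$ and $A\cap A'$ are tight too.

Since $f$ is nondecreasing,
$$
\mu_j=\min\{f(A\cup\{j\})-|x|(A):A\subset[j-1]\setminus R\}.
$$
For $j\in R\cup B$ we have $|x_j|=\mu_j$, so there is a tight set $T_j$
with
$$
j\in T_j\subset([j-1]\setminus R)\cup\{j\}.
$$
Define the tight sets
$$
T=\bigcup_{i\in B}T_i,\qquad\qquad
U_j=\bigcup_{i\in R,\ i<j}T_i\quad(j\in[n]).
$$
Then $B\subset T\subset[n]\setminus R$ and
$R\cap[j-1]\subset U_j\subset[j-1]$. Fix $R'\subset R$.

First let $j\in B$. As $x_j=0$, we have
$f(T_j)=|x|(T_j\setminus\{j\})\le f(T_j\setminus\{j\})$. Since
$T_j\setminus\{j\}\subset T\cap[j-1]$, this gives $j\in\beta(T)$.

Next let $j\in R'$. The tight set $T\cup U_j$ contains
$(T\cup R')\cap[j-1]$ and does not contain $j$. Hence
$$
f(j\mid(T\cup R')\cap[j-1])\ge f(j\mid T\cup U_j)\ge|x_j|>0,
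$$
and $j\notin\beta(T\cup R')$.

Finally let $j\in T$. For $T\cap U_j\subset A\subset T$ put
$\varphi(A)=f(A\cup U_j)-f(A)$. By submodularity $\varphi$ is
nonincreasing, and by tightness
$$
\varphi(T\cap U_j)=|x|(U_j\setminus T)=\varphi(T).
$$
So $\varphi$ is constant. Comparing its values at $T\cap[j-1]$ and
$T\cap[j]$ we obtain
$$
f(j\mid(T\cap[j-1])\cup U_j)=f(j\mid T\cap[j-1]).
$$
The increment $f(j\mid(T\cup R')\cap[j-1])$ lies between these two
numbers. Thus $j\in\beta(T\cup R')$ if and only if $j\in\beta(T)$.
\end{proof}

\section{Illumination of convex hulls of polydiscs}\label{seccomplex}

Let $\Delta$ be a family of subsets of $[n]$ which contains all
singletons and is closed under taking subsets. We consider the body
$$
K_\Delta^\C=\conv\{x\in\C^n:|x|=\one_A\text{ for some }A\in\Delta\}
$$
in $\C^n=\R^{2n}$, with the inner product
$\langle z,x\rangle=\re\sum_i\overline{z_i}x_i$. It is the polydisc
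exactly when $[n]\in\Delta$.

\begin{theorem}\label{complex}
We have $I(K_\Delta^\C)\le2^{n+1}-1$. If $K_\Delta^\C$ is not the
polydisc, then $I(K_\Delta^\C)\le2^{n+1}-2$.
\end{theorem}

Let $\T$ be the unit circle, and for $u\in\T^n$ let
$R(u)=\{i:\re u_i\le0\}$. The existence of $2^{n+1}-1$ points with
property (i) below is the upper bound for the polydisc from
\cite{RSS}. We also need property (ii), so we give a proof of both.

\begin{lemma}\label{torus}
There are a set $U\subset\T^n$ and $c>0$ such that
\begin{itemize}
\item[(i)] for every $x\in\T^n$ some $u\in U$ satisfies
$\re(u_i\overline{x_i})\ge c$ for all $i$;
\item[(ii)] for every $R\subset[n]$ at most two points $u\in U$ have
$R(u)=R$, and at most one if $R=\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{complex}]
Let $\beta$ be the map \eqref{greedy} for the real polytope $K_\Delta$.
An extreme point $x$ of $K_\Delta^\C$ satisfies $|x|=\one_S$ with $S$
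maximal in $\Delta$. Apply Lemma~\ref{torus}(i) to
$x+\one_{[n]\setminus S}$. The resulting $u\in U$ has
$R:=R(u)\subset S$. The vertex
$$
x'=\one_{S\setminus R}-\one_R
$$
of $K_\Delta$ has code $(R,B)$ for some $B\subset[n]\setminus S$, and
$(R,B)\in\cP(\beta)$ by the proof of Corollary~\ref{two}. Put
$$
w=|v_\delta(R,B)|,\qquad\qquad v(u,B)=-\sum_iw_iu_ie_i.
$$
We claim that $v(u,B)$ illuminates $x$ for all sufficiently small
$\delta$, uniformly in $x$.

Let $z$ be norming for $x$ and let $a=|z|$. Then $z_i=a_ix_i$ for
$i\in S$, and $a$ belongs to the polytope
$$
N_S=\{a\in\R^n_+:|a|(S)=1,\ |a|(A)\le1\text{ for all }A\in\Delta\}.
$$
Consequently
\begin{equation}\label{est}
\langle z,v(u,B)\rangle\le-c\sum_{i\in S}w_ia_i+\sum_{i\notin S}w_ia_i.
\end{equation}
For every $a\in N_S$ the vector $a_{[n]\setminus R}-a_R$ is norming for
$x'$. By Lemma~\ref{top}, either $a$ does not vanish on $R$, or the
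largest element of $\supp a\setminus B$ lies in $S$. In both cases the
right side of \eqref{est} is a polynomial in $\delta$ whose nonzero
coefficient of lowest degree is negative. It is linear in $a$, and
there are finitely many choices of $S$, of $R$ and of a vertex of
$N_S$. The claim now follows from Proposition~\ref{basic}(ii).

It remains to count the pairs $(u,B)$ with $(R(u),B)\in\cP(\beta)$. Let
$r$ be the number of values of $\beta$. Every nonempty family strongly
shatters $\varnothing$, so exactly $r$ pairs in $\cP(\beta)$ have
$R=\varnothing$. By Lemma~\ref{torus}(ii),
$$
I(K_\Delta^\C)\le2\card\cP(\beta)-r\le2^{n+1}-r.
$$
This proves the first assertion.

If $[n]\notin\Delta$, let $j$ be the first index with
$[j]\notin\Delta$. Every vertex of the face
$\{y\in K_\Delta:y_{[j-1]}=\one_{[j-1]}\}$ has $y_j=0$, so
$m_j(\one_{[j-1]})=0$. Hence $\beta([j])=\{j\}$, while
$\beta(\varnothing)=\varnothing$. Thus $r\ge2$.
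\end{proof}

\begin{proof}[Proof of Lemma~\ref{torus}]
Let $N=2^{n+1}-1$. For $k=0,\dots,N-1$ and $i\in[n]$ let $\theta_i(k)$
be the fractional part of $2^{i-1}k/N$. Let $U$ consist of the points
$u(k)$, where $u_i(k)\in\T$ has argument $2\pi(\theta_i(k)-3/4)$.

Write $k=\sum_{i=1}^{n+1}b_i2^{n+1-i}$ with $b_i\in\{0,1\}$. Every
string of digits occurs except $(1,\dots,1)$. Doubling modulo $N$
shifts the digits cyclically, so $\theta_i(k)\in(1/2,1)$ if and only if
$b_i=1$. Hence $R(u(k))=\{i\le n:b_i=0\}$, which gives (ii).

For (i) consider the lattice
$\Lambda=\Z^n+\Z\,\theta(1)\subset N^{-1}\Z^n$, and let
$$
h=\frac{2^n-1}{N}<\frac12,\qquad\qquad
d^j=e_j-\theta(2^{n+1-j})\in\Lambda\quad(j\in[n]).
$$
The coordinates of $N\theta(2^{n+1-j})$ are $n$ distinct members of
$\{1,2,4,\dots,2^n\}$, and the $j$-th one is $2^n$. Thus $d^j_j=h$, the
other coordinates of $d^j$ are negative, and $\sum_id^j_i>0$.

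Given $t\in\R^n$, choose among the points $\lambda\in\Lambda$ with
$\lambda\ge t$ one with the least sum of coordinates. If
$\lambda_j\ge t_j+h$ for some $j$, then $\lambda-d^j\ge t$ has a
smaller sum, which is impossible. Therefore every translate of
$[0,h]^n$ meets $\Lambda$. It follows that for every $x\in\T^n$ there
is $u\in U$ such that the angle between $u_i$ and $x_i$ is at most
$\pi h$ for all $i$. So (i) holds with $c=\cos(\pi h)$.
\end{proof}

\end{document}
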